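\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amstext,amssymb}

\newcommand{\PF}{{\bf PF}}
\newcommand{\SW}{{\bf SW}}
\newcommand{\Bas}{\mathrm{Bas}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\down}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title{Convex sets of words and the lattice of Plott functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Danilov and Koshevoy identified the path independent choice functions
(Plott functions) on a finite set with the convex sets of simple
words. We strengthen this theorem in three ways. First, Plott
functions on the subsets of size $<\kappa$ of an arbitrary set $X$
correspond bijectively to closed convex sets of words if and only if
$\kappa$ is regular or $|X|<\kappa$. Second, on a finite set convexity
can be replaced by connectedness and two rules on the two-dimensional
faces of the permutohedron. Third, we determine the sublattices of
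these lattices of convex sets. Finite sets give exactly the finite
upper bounded lattices. Arbitrary sets give exactly the lattices whose
filters have enough prime ideals, and in particular all finite
meet-semidistributive lattices. Arbitrary sets with finite menus give
all lattices.
\end{abstract}

\section{Introduction}

We study the choice functions that are {\em path independent} in the
sense of Plott \cite{Plott}. Aizerman and Malishevski \cite{AM} found
that on a finite set such a function is a union of choices by linear
orders, and Koshevoy \cite{Kosh} connected these functions with convex
geometries. Danilov and Koshevoy \cite{DK} then described the
collections of orders that arise. They attached to a Plott function
its {\em basement}, the set of all simple words (linear orders on
subsets) that are compatible with it. Their main result
\cite[Theorem 4]{DK} says that, for finite $X$, the basements are
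exactly the sets of words that are convex with respect to an operation
of mixing two words. So the lattice $\PF(X)$ of Plott functions is a
lattice of convex sets. We improve this theorem in three respects.

The first concerns the finiteness of $X$. The Aizerman--Malishevski
decomposition has been extended to arbitrary sets by Danilov, Koshevoy
and Savaglio \cite{DKS}, and to posets by Danilov \cite{Dan}. For
algebraic convex geometries see \cite{Ad}. These results decompose one
function into orders, whereas we want to know all the basements. We
allow any set $X$ and take as menus its subsets of cardinality less
than $\kappa$. The basements turn out to be the {\em closed} convex
sets (Theorem 1). A Plott function is always determined by its
basement if and only if $\kappa$ is regular or $|X|<\kappa$
(Theorem 2). This gives the exact range of the correspondence, and the
range includes both finite menus and unrestricted menus.

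The second concerns the condition of convexity. It refers to all pairs
of words, however distant, and to all ways of mixing them. We show
that for finite $X$ much less is enough: the set of maximal words
should be connected in the permutohedron and obey one rule on squares
and one on hexagons (Theorem 3). None of the three requirements can be
omitted. The result is in the spirit of the Tietze--Nakajima theorem
on locally convex sets. Different square and hexagon axioms were used
in \cite{MPSSW} to describe certain partitions of the symmetric group.

The third concerns the lattices that the correspondence produces. In
\cite{DK} the lattice $\PF(X)$ is placed beside the Boolean lattice
and the partition lattice. The sublattices of these two are known.
Boolean lattices contain exactly the distributive lattices, and
partition lattices contain all lattices (Whitman \cite{Wh}, and
Pudl\'ak and T\r{u}ma \cite{PT} in the finite case). Covers and
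irreducible elements in the lattice of all convex geometries on a
finite set were studied in \cite{CM}, but we know of no description of
its sublattices. Theorem 4 gives one, for finite and for infinite
sets, and the answer is different in each of the three natural
settings. Its closest relatives are the theorem of Siv\'ak \cite{Siv}
on lattices of suborders and that of Wehrung and Semenova \cite{WS} on
convex subsets of vector spaces. It should not be confused with the
results of \cite{AGT}, where a lattice is embedded into a single
convex geometry.

Section 2 fixes the language. Sections 3 and 4 establish the
correspondence on arbitrary sets, and Section 5 contains the local
criterion. In Section 6 we develop a construction of lattice
embeddings, and in Section 7 we use it to describe the sublattices.

\section{Menus and words}

Fix a set $X$ and an infinite cardinal $\kappa$. We use the axiom of
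choice freely. A {\em menu} is a subset of $X$ of cardinality
$<\kappa$. A {\em choice function} $f$ assigns to each menu $A$ a
subset $f(A)\subset A$, possibly empty. It is a {\em Plott function}
if
$$
f(A\cup B)=f(f(A)\cup B)
$$
for all menus $A$ and $B$. As is well known, this is equivalent to the
following two conditions on menus $A\subset B$:\medskip

{\em heredity}: $f(B)\cap A\subset f(A)$;

{\em outcast}: if $f(B)\subset A$, then $f(A)=f(B)$.\medskip

Indeed, for a Plott function $f(B)=f(f(A)\cup(B\setminus A))$ gives
heredity, and $f(B)=f(f(B)\cup A)$ gives outcast. Conversely, for any
menus $A,B$ heredity gives $f(A\cup B)\subset f(A)\cup B\subset A\cup
B$, and outcast applies.

We write $f\le g$ if $f(A)\subset g(A)$ for all menus $A$. The two
conditions pass to arbitrary unions of choice functions. Hence the
Plott functions form a complete lattice $\PF_\kappa(X)$, in which the
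join is the union. The meet may be smaller than the intersection. When
all subsets of $X$ are menus we write $\PF(X)$. At the other extreme
is the lattice $\PF_\omega(X)$ of Plott functions on finite
menus.\medskip

{\bf Example 1.} For $S\subset X$, the rule ${\bf 1}_S(A)=A\cap S$
defines a Plott function.\medskip

{\bf Example 2.} A {\em word} is a linearly ordered subset $w$ of $X$,
read from left to right, such that every menu meeting $w$ contains a
first letter of $w$. For $\kappa=\omega$ any linear order will do,
while for $\kappa>\omega$ the words are the well-ordered subsets. Let
$l_w(A)$ consist of the first letter of $w$ in $A$, and let it be
empty if $A$ misses $w$. Then $l_w$ is a Plott function. We write
$l_w(A)=z$ instead of $l_w(A)=\{z\}$.\medskip

Let $\SW_\kappa(X)$ be the set of words. A {\em prefix} of a word is
an initial segment of it, possibly empty or the whole word. The {\em
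product} $u\circ v$ is the word $u$ followed by those letters of $v$
that do not occur in $u$, in their order in $v$. This product is
associative. The choice $l_{u\circ v}(A)$ is $l_u(A)$ if $A$ meets
$u$, and $l_v(A)$ otherwise.\medskip

{\bf Definition.} The {\em basement} of a Plott function $f$ is
$$
\Bas(f)=\{w\in\SW_\kappa(X):\ l_w\le f\}.
$$

Since each $l_w$ is a Plott function, the basement of a meet is the
intersection of the basements.

Call an element $y$ of a set $Y\subset X$ {\em free in} $Y$ (for $f$)
if $y\in f(B)$ for every menu $B$ with $y\in B\subset Y$. If $Y$ is
itself a menu, then by heredity this means $y\in f(Y)$.\medskip

{\bf Lemma 1.} {\em A word $w$ belongs to $\Bas(f)$ if and only if
each letter $y$ of $w$ is free in the complement of the set of letters
preceding it.}\medskip

{\bf Proof}. The equality $l_w(B)=y$ means that $B$ contains $y$ and
no letter preceding $y$. $\blacksquare$

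\section{Closed convex sets}

The {\em segment} between two words is $\co(v,w)=\Bas(l_v\vee l_w)$.
For finite $X$ this is the segment of \cite{DK}, which consists of the
prefixes of the melanges of $v$ and $w$.\medskip

{\bf Definition.} A non-empty set $C\subset\SW_\kappa(X)$ is {\em
convex} if $\co(v,w)\subset C$ for all $v,w\in C$. It is {\em closed}
if it contains every word $w$ with the following property: for any
finitely many menus $A_1,\dots,A_n$ there is $c\in C$ with
$l_c(A_i)=l_w(A_i)$ for all $i$.\medskip

When $X$ is finite, every set of words is closed.\medskip

{\bf Theorem 1.} {\em For a non-empty set $C\subset\SW_\kappa(X)$ the
following are equivalent:

1) $C$ is the basement of a Plott function;

2) $C$ is closed and convex;

3) $C$ is closed and contains all prefixes and products of its words.

\noindent If all subsets of $X$ are menus, closedness in 2) and 3) can
be replaced by the requirement that $C$ contain the union of every
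chain of its words in the prefix order.}\medskip

{\bf Proof}. That 1) implies 2) is immediate from the definitions. A
prefix of $w$ lies in $\co(w,w)$ and $u\circ v$ lies in $\co(u,v)$, so
2) implies 3).

Assume 3) and put $f=\bigvee_{c\in C}l_c$. Then $C\subset\Bas(f)$. Let
$w\in\Bas(f)$ and let $A_1,\dots,A_n$ be menus. Denote by
$z_1,\dots,z_r$ the distinct letters among the $l_w(A_i)$, listed in
the order of $w$. Let $B_j$ be the union of those $A_i$ that contain
none of $z_1,\dots,z_{j-1}$. Then $z_j=l_w(B_j)\in f(B_j)$, so
$z_j=l_{c_j}(B_j)$ for some $c_j\in C$. The prefix $p_j$ of $c_j$
ending with $z_j$ meets $B_j$ in $z_j$ only. Consider
$$
c=p_1\circ\dots\circ p_r\in C.
$$
Suppose that $l_w(A_i)=z_j$. Then $A_i\subset B_s$ for $s\le j$, and
$z_s\notin A_i$ for $s<j$. So $A_i$ misses $p_1,\dots,p_{j-1}$ and
meets $p_j$ exactly in $z_j$. Hence $l_c(A_i)=z_j$. In the same way,
if $A_i$ misses $w$ then it misses $c$. As $C$ is closed, $w\in C$.
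This proves 1).

Now let all subsets be menus. A closed set contains the unions of its
chains. Conversely, suppose that $C$ contains prefixes, products and
unions of chains, and let $w\in\Bas(f)$, with $f$ as above. We show by
transfinite induction that all prefixes of $w$ are in $C$. Only the
successor step needs an argument. Let $uz$ be a prefix of $w$ with
$u\in C$. Then $z\in f(X\setminus u)$, so $z=l_c(X\setminus u)$ for
some $c\in C$. If $p$ is the prefix of $c$ ending with $z$, then
$uz=u\circ p\in C$. $\blacksquare$\medskip

For finite $X$, the operation of following one order up to some point
and another order afterwards is also familiar in the study of temporal
constraints \cite{BK}.

\section{Recovering a function from its basement}

By Theorem 1, the map $\Bas$ sends $\PF_\kappa(X)$ onto the set of
closed convex sets. We now decide when it is injective.\medskip

{\bf Theorem 2.} {\em If $\kappa$ is regular or $|X|<\kappa$, then
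every $f\in\PF_\kappa(X)$ is the join of the functions $l_w$, $w\in
\Bas(f)$. In this case $\Bas$ is an isomorphism of $\PF_\kappa(X)$
onto the lattice of closed convex subsets of $\SW_\kappa(X)$.

If $\kappa$ is singular and $|X|\ge\kappa$, then there is a non-zero
Plott function whose basement contains only the empty word. In this
case $\Bas$ is not injective.}\medskip

For $|X|<\kappa$ the decomposition into the $l_w$ is the theorem of
\cite{DKS}, and part A below adds a closure argument to the
transfinite construction used in \cite{DKS,Dan}. Part B is a standard
compactness argument.\medskip

{\bf Proof}. For the first statement, given $z\in f(A)$, we must find
$w\in\Bas(f)$ with $l_w(A)=z$. The isomorphism then follows from
Theorem 1.

A) Let $\kappa$ be regular and uncountable. This covers the case
$|X|<\kappa$, since we may then replace $\kappa$ by $\kappa^+$. Build
a well-ordered word $u$ by appending, as long as possible, a letter
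that lies outside $A$ and is free in the set of unused letters. Let
$Y=X\setminus u\supset A$. By Lemma 1, the word $w=uz$ will do,
provided that $z$ is free in $Y$.

Suppose that it is not. Then no element $y$ of $Z=(Y\setminus
A)\cup\{z\}$ is free in $Y$. So there are menus $B_y\subset Y$ with
$y\in B_y\setminus f(B_y)$. Let $B$ be the smallest set that contains
$A$ and contains $B_y$ whenever it contains $y\in Z$. It is obtained
from $A$ in countably many steps, and it is a menu because $\kappa$ is
regular and uncountable. Heredity gives $f(B)\subset B\setminus
Z=A\setminus\{z\}$. By outcast $f(A)=f(B)$, contrary to $z\in f(A)$.

B) Let $\kappa=\omega$. For each finite $Y\supset A$, part A gives a
word $w_Y$ over $Y$ such that $l_{w_Y}(A)=z$ and $l_{w_Y}(B)\subset
f(B)$ for all $B\subset Y$. Take an ultrafilter on the set of these
$Y$ that contains $\{Y:Y\supset B\}$ for every finite $B$. For each
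finite $B$, the restriction of $w_Y$ to $B$ is one and the same for
almost all $Y$. These restrictions agree with each other and define
the required word $w$.

C) Let $\kappa$ be singular, of cofinality $\lambda$, and let
$|X|\ge\kappa$. Choose a set $M$ of $\lambda$ cardinals that lie in
the interval $[\lambda,\kappa)$ and are cofinal in $\kappa$. Form a
rooted tree $T$ of height $\omega$ whose nodes have {\em weights} in
$M$, so that a node of weight $\mu$ has exactly $\mu$ children of each
weight. Such a node has $\mu$ children in all. Since $|T|=\kappa$, we
may assume that $T\subset X$.

For a menu $A$ let $f(A)$ consist of those $z\in A\cap T$ for which
there is a path $z=x_0,x_1,\dots,x_n$ ($n\ge0$), each node a child of
the previous one, such that
$$
x_1,\dots,x_n\notin A\quad\text{and the weight of $x_n$ exceeds }|A|.
$$
Heredity is obvious. To check outcast, let $f(B)\subset A\subset B$.
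By heredity $f(B)\subset f(A)$. Let $z\in f(A)$, with a path as above,
and take $\nu\in M$ greater than $|B|$. The node $x_n$ has more than
$|A|$ children of weight $\nu$, so one of them, $x_{n+1}$, is not in
$A$. Let $x_j$ be the last of $x_0,\dots,x_{n+1}$ that belongs to $B$.
Then $x_j\in f(B)\subset A$, which forces $j=0$. Thus $z\in f(B)$, and
$f$ is a Plott function. It is non-zero, since $f(\{z\})=\{z\}$ for
$z\in T$.

Suppose that $\Bas(f)$ contains a non-empty word. This word is well
ordered, and its first letter $z$ is free in $X$. In particular $z\in
T$. But the menu formed by $z$ and its children has cardinality equal
to the weight of $z$, and $z$ is not chosen from it. This is a
contradiction. $\blacksquare$\medskip

Some condition of closedness is unavoidable, even if one is willing to
change the convex structure.\medskip

{\bf Example 3.} Let $X$ be infinite, and let $\kappa$ be regular or
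greater than $|X|$. Take a word $w=a_1a_2\ldots z$ of length
$\omega+1$, and put $g_n={\bf 1}_{\{a_1,\dots,a_n,z\}}$. The basement
of $l_w$ consists of the prefixes of $w$, so $l_w\wedge
g_n=l_{a_1\dots a_n}$. None of these functions ever chooses $z$,
although $l_w\le\bigvee_n g_n$. Thus meets in $\PF_\kappa(X)$ do not
distribute over joins of chains. They do so in the lattice of convex
sets of any convex structure given by segments, because there the
union of a chain of convex sets is convex. Hence $\PF_\kappa(X)$ is
not isomorphic to any such lattice.

\section{Squares and hexagons}

In this section $X$ is finite. The {\em socle} of a Plott function $f$
is the set of words of $\Bas(f)$ that are maximal in the prefix order,
and $\Bas(f)$ is the set of their prefixes. Since $u$ is a prefix of
$u\circ v$, the socle consists of those words of $\Bas(f)$ that
contain every letter occurring in $\Bas(f)$.

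Two words are {\em adjacent} if they differ by the transposition of
two neighbouring letters. A set $D$ of words is {\em connected} if any
two of its words are joined by a sequence of adjacent words in $D$.
The words with a given set of letters are the vertices of a
permutohedron, whose two-dimensional faces are squares and hexagons.
We impose one rule for each kind of face. Below $a,b,c,d$ are letters,
and $s,t,u$ are words, possibly empty.\medskip

{\em Square rule.} If $D$ contains $s\,ab\,t\,cd\,u$, \
$s\,ba\,t\,cd\,u$ and $s\,ab\,t\,dc\,u$, then it contains
$s\,ba\,t\,dc\,u$.\medskip

{\em Hexagon rule.} If $D$ contains $s\,bac\,t$, \ $s\,abc\,t$, \
$s\,acb\,t$ and $s\,cab\,t$, then it contains $s\,bca\,t$.\medskip

The hypothesis of the hexagon rule is symmetric in $b$ and $c$, so the
rule yields $s\,cba\,t$ as well.\medskip

{\bf Theorem 3.} {\em A non-empty set $D$ of words over a finite set
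is the socle of a Plott function if and only if it is connected and
obeys the square and hexagon rules.}\medskip

{\bf Proof}. Let $v$ and $w=w_1\dots w_n$ have the same letters, and
put $p_k=w_1\dots w_k$. The {\em route} from $v$ to $w$ is the
following sequence of adjacent words. Starting from $v$, move $w_1$ to
the left, one step at a time, until it reaches the first place. Then
move $w_2$ to the second place, and so on. Stage $k$ of the route
($0\le k<n$) moves $w_{k+1}$ and leads from $p_k\circ v$ to
$p_{k+1}\circ v$.

A) Let $D$ be a socle and $v,w\in D$. Each word of stage $k$ has the
form $p_k\circ q\circ p_{k+1}\circ v$, where $q$ is a prefix of $v$.
It belongs to the basement by Theorem 1, and hence to $D$. So $D$ is
connected. The two rules follow from the equalities
$$
s\,ba\,t\,dc\,u=(s\,ba)\circ(s\,ab\,t\,dc\,u),\qquad
s\,bca\,t=(s\,b)\circ(s\,cab\,t).
$$

B) Conversely, let $D$ be connected and obey the rules. All its words
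have the same letters. Fix $w\in D$. We claim that for every $v\in D$
the route from $v$ to $w$ lies in $D$. This is trivial for $v=w$. By
connectedness, it is enough to pass from $v$ to an adjacent word
$v'\in D$.

The words $p_k\circ v$ and $p_k\circ v'$ are equal or adjacent.
Assuming that $p_k\circ v'\in D$, we show that stage $k$ of the route
from $v'$ lies in $D$. Put $c=w_{k+1}$. Suppose first that the two
words are equal, or differ by a transposition involving $c$. Then all
words of this stage, except possibly the first, occur in the route
from $v$, and we are done.

Otherwise $p_k\circ v$ has $ab$ where $p_k\circ v'$ has $ba$. This
pair stands to the right of $p_k$, and $c\ne a,b$. Move $c$ in both
words simultaneously. When $c$ passes a letter other than $a$ and $b$,
the square rule shows that the next word of the route from $v'$ is in
$D$. If $c$ arrives immediately to the right of the pair, the current
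words are $s\,abc\,t$ and $s\,bac\,t$. The route from $v$ continues
with $s\,acb\,t$ and $s\,cab\,t$. By the hexagon rule $D$ contains
$s\,bca\,t$ and $s\,cba\,t$, which are the next two words of the route
from $v'$. After that only the square rule is needed. The claim
follows by induction on $k$.

In particular, $p\circ v\in D$ whenever $v\in D$ and $p$ is a prefix
of a word of $D$. If $q$ is a prefix of $v$, then $p\circ q$ is a
prefix of $p\circ v$. So the set of all prefixes of words of $D$ is
stable under products. By Theorem 1 it is a basement, and its maximal
words form $D$. $\blacksquare$\medskip

{\bf Example 4.} Each of the sets
$$
\{abc,\,cba\},\qquad\{abcd,\,bacd,\,abdc\},\qquad
\{bac,\,abc,\,acb,\,cab\}
$$
violates exactly one of the three conditions: connectedness, the
square rule and the hexagon rule, respectively. So none of the
conditions is redundant.\medskip

{\bf Remark}. The criterion also serves for finite menus in an
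infinite set. By Theorem 1, a closed set $C\subset\SW_\omega(X)$ is a
basement if and only if, for each finite $Y\subset X$, the
restrictions of its words to $Y$ form a basement over $Y$.

\section{Schemes and their trees}

We turn to the lattices of Plott functions. An {\em embedding} of
lattices is an injective map preserving $\vee$ and $\wedge$. Ideals
and filters are non-empty, and $\down a$ and $\up a$ denote the
principal ideal and the principal filter of $a$.

Let $L$ be a lattice, and let $K$ be a set of ideals of $L$ that
contains all principal ideals. For $a\in L$ put
$$
K(a)=\{I\in K:\ a\notin I\}.
$$
Then $K(a\vee b)=K(a)\cup K(b)$, but $K(a\wedge b)$ may be smaller
than $K(a)\cap K(b)$. The following notion records why an ideal is
lost in the meet.\medskip

{\bf Definition.} A {\em scheme} for $L$ consists of such a set $K$
and, for each $I\in K$, a family of subsets of $K$, called the {\em
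clauses} of $I$. Two conditions are required:

(S1) if $I\in K(a)$, then every clause of $I$ meets $K(a)$;

(S2) if $a\wedge b\in I$ and $a,b\notin I$, then $I$ has a clause in
which every member contains $a$ or $b$.

\noindent The scheme is {\em well founded} if for each $a\in L$ there
is an ordinal-valued function $\rho_a$ on $K(a)$ such that every
clause of every $I\in K(a)$ contains some $J\in K(a)$ with
$\rho_a(J)<\rho_a(I)$.\medskip

We unfold a scheme into trees. Trees of this kind are a common device
in embedding theorems, see for instance \cite{WS}; our task is to
equip them with suitable words. A {\em node} is a finite sequence
$$
q=(I_0,E_1,I_1,\dots,E_n,I_n),\qquad n\ge0,
$$
where $I_0\in K$, $E_j$ is a clause of $I_{j-1}$, and $I_j\in E_j$.
The ideal $I_n$ is the {\em type} of $q$. A node with $n=0$ is a {\em
root}. The nodes $(q,E,J)$ are the {\em children} of $q$, and all
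nodes properly extending $q$ are its {\em descendants}.\medskip

{\bf Proposition 1.} {\em Let $X$ be the set of nodes of a scheme for
$L$.

1) If all clauses are finite, then $L$ embeds into $\PF_\omega(X)$.

2) If the scheme is well founded, then $L$ embeds into
$\PF(X)$.}\medskip

{\bf Proof}. We treat the two cases together. Theorem 2 applies in
both. Define sets $R(q)$ by induction: $R(q)=\{q\}$ for a root, and
$$
R\bigl((q,E,J)\bigr)=R(q)\cup\{(q,E,J'):\ J'\in E\}.
$$
In both cases $R(q)$ is a menu. Clearly $q\in R(q)$, and $r\in R(q)$
implies $R(r)\subset R(q)$. Call a letter $q$ of a word $w$ {\em
leading} if $l_w(R(q))=q$.

For $a\in L$ let $C(a)$ be the set of words in which every leading
letter has its type in $K(a)$ and is preceded by all of its
descendants. Put
$$
\Phi(a)=\bigvee_{w\in C(a)}l_w .
$$
Both $C$ and $\Phi$ are monotone. We show that $\Phi$ is an embedding.

A) {\em The basement of $\Phi(a)$ is $C(a)$.} A word $w$ fails to be
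in $C(a)$ exactly when $l_w(B)=q$ for a pair $(B,q)$ of one of two
kinds:

-- $B=R(q)$, and the type of $q$ is not in $K(a)$;

-- $B=R(q)\cup\{d\}$, where $d$ is a descendant of $q$.

\noindent For each such pair, no word of $C(a)$ chooses $q$ from $B$,
so $q\notin\Phi(a)(B)$. Hence a word outside $C(a)$ is outside the
basement. The other inclusion is trivial.

B) {\em $\Phi$ preserves meets.} By A) and Theorem 2, it suffices to
show that any $w\in C(a)\cap C(b)$ lies in $C(a\wedge b)$. Let $q$ be
a leading letter of $w$, of type $I$. Then $a,b\notin I$, and we have
to prove that $a\wedge b\notin I$. Suppose otherwise, and take the
clause $E$ given by (S2). It is non-empty by (S1). All the children
$(q,E,J)$, $J\in E$, precede $q$ in $w$. They form a menu, so one of
them, say $r$, comes first. Since $q$ comes first in $R(q)$, the
letter $r$ comes first in $R(r)$. Thus $r$ is leading, and its type
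contains neither $a$ nor $b$. This contradicts the choice of $E$.

C) {\em If the type of a node $r$ is in $K(a)$, then there is a word
$u_r\in C(a)$ that consists of $r$ and its descendants and ends with
$r$.}

For each $I\in K(a)$ and each clause $E$ of $I$ fix $\sigma(I,E)\in
E\cap K(a)$. In case 2) take it with $\rho_a(\sigma(I,E))<\rho_a(I)$.
Declare $r$ {\em selected}, and along with each selected node $s$ of
type $I$ select all its children of the form $(s,E,\sigma(I,E))$. The
types of the selected nodes lie in $K(a)$.

Fix a well-ordering of $X$, and arrange the selected nodes in the
Kleene--Brouwer order. That is, a node comes after its descendants,
and two nodes neither of which descends from the other are compared
as are the two children of their last common ancestor that lead to
them. In case 2) the selected nodes form a tree with no infinite
branch, so this is a well-ordering. Every remaining descendant of $r$
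has a nearest selected ancestor. Immediately before each selected node
$s$ insert, in the fixed well-ordering, the unselected nodes whose
nearest selected ancestor is $s$. This gives a linear order $u_r$,
which in case 2) is a well-ordering. So $u_r$ is a word in both cases,
and it ends with $r$.

In $u_r$ each selected node is preceded by all its descendants. It
remains to see that an unselected letter $q$ is not leading. Let $s$
be its nearest selected ancestor, of type $I$, and let the path from
$s$ to $q$ begin with $(s,E,J)$. The selected node $(s,E,\sigma(I,E))$
belongs to $R(q)$ and precedes all the nodes inserted before $s$. So
$q$ is not leading, and $u_r\in C(a)$.

D) {\em $\Phi$ preserves joins.} Let $w\in C(a\vee b)$ and $l_w(A)=q$
for a menu $A$. We must show that $q\in\Phi(a)(A)\cup\Phi(b)(A)$. Put
$r=l_w(R(q))$. Since $R(r)\subset R(q)$, the letter $r$ is leading.
Its type therefore lies in $K(a\vee b)=K(a)\cup K(b)$, say in $K(a)$.
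Its descendants precede $r$ in $w$, and $r$ is equal to $q$ or
precedes it. So the descendants of $r$ are not in $A$.

If $r=q$, then the word $u_r\in C(a)$ chooses $q$ from $A$. If $r\ne
q$, then $u_r$ misses $A$, and the word $u_rq$ chooses $q$ from $A$.
This word is in $C(a)$, because $u_r\in C(a)$ and the last letter $q$,
being preceded by $r\in R(q)$, is not leading.

E) {\em $\Phi$ is injective.} If $a\not\le b$, then $\down b\in
K(a)\setminus K(b)$. The root $r$ of type $\down b$ is leading in
every word that contains it. Hence $u_r\in C(a)\setminus C(b)$, and
$\Phi(a)\ne\Phi(b)$ by A). $\blacksquare$

\section{Sublattices of the lattices of Plott functions}

We need two classes of lattices. The first is classical. A finite
lattice $L$ is {\em upper bounded} if it is the image of a finitely
generated free lattice under a homomorphism each of whose fibres has a
greatest element. We use two facts from \cite[Chapter II]{FJN}.
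Sublattices of finite upper bounded lattices are upper bounded. And,
by the dual form of J\'onsson's criterion, a finite lattice $L$ is
upper bounded if and only if there is a function $\rho\colon
L\to\mathbb N$ with the following property:\medskip

(U) whenever $m\in L$, $S\subset L$, $\bigwedge S\le m$ and no element
of $S$ is $\le m$, there is $E\subset L$ with $\bigwedge E\le m$ such
that each $e\in E$ satisfies $\rho(e)<\rho(m)$ and $e\ge s$ for some
$s\in S$.\medskip

An ideal of a lattice is {\em prime} if its complement is a
filter.\medskip

{\bf Definition.} A lattice $L$ {\em has enough prime ideals} if, for
every filter $F$ of $L$ (including $F=L$) and every $a\in F$ that is
not a least element of $F$, the lattice $F$ has a prime ideal not
containing $a$.\medskip

{\bf Theorem 4.} {\em Let $L$ be a lattice.

1) $L$ embeds into $\PF(X)$ for some finite set $X$ if and only if $L$
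is finite and upper bounded.

2) $L$ embeds into $\PF(X)$ for some set $X$ if and only if $L$ has
enough prime ideals.

3) $L$ always embeds into $\PF_\omega(X)$ for some set $X$.}\medskip

By Theorem 2, these are equally statements about the lattices of
closed convex sets of words. We prove the necessity of the conditions
first.\medskip

{\bf Proposition 2.} {\em For finite $X$ the lattice $\PF(X)$ is upper
bounded.}\medskip

{\bf Proof}. For $z\in B\subset X$ let $h(B,z)$ be the join of all
Plott functions that do not choose $z$ from $B$. Thus $f\le h(B,z)$ if
and only if $z\notin f(B)$. Call the functions $h(B,z)$ {\em special}.
Every Plott function is the meet of the special functions above it.
For a special function $m$, let $\rho(m)$ be the least value of
$|X\setminus B|$ over all representations $m=h(B,z)$. For other $m$
put $\rho(m)=|X|+1$.

Let $m$ and $S$ be as in (U). If $m$ is not special, take for $E$ the
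set of special functions lying above some element of $S$. Now let
$m=h(B,z)$ with $\rho(m)=|X\setminus B|$, and put $g=\bigwedge S$.
Then $z\notin g(B)$, while $z\in s(B)$ for all $s\in S$. Take a
longest word $u\in\Bas(g)$ that misses $B$, and put
$$
B'=X\setminus u,\qquad Z=(B'\setminus B)\cup\{z\}.
$$
For $y\in Z$ the word $uy$ is not in $\Bas(g)$. For $y\ne z$ this
follows from the choice of $u$, and for $y=z$ from $z\notin g(B)$.
Hence $uy\notin\Bas(s_y)$ for some $s_y\in S$. By Lemma 1 this means
$y\notin s_y(B')$, that is, $s_y\le h(B',y)$. Since $z\in s_z(B)$, the
set $B'$ is strictly larger than $B$. So all members of
$E=\{h(B',y):y\in Z\}$ have smaller $\rho$ than $m$. Finally, the
function $\bigwedge E$ chooses from $B'$ only elements of $B\setminus
\{z\}$. By outcast it does not choose $z$ from $B$, so $\bigwedge E\le
m$. $\blacksquare$\medskip

{\bf Proposition 3.} {\em For any $X$, every sublattice $L$ of
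$\PF(X)$ has enough prime ideals.}\medskip

{\bf Proof}. Let $F$ be a filter of $L$, and let $f,g\in F$ with
$f\not\le g$. By Theorem 2 there is $w\in\Bas(f)\setminus\Bas(g)$.
This word is well ordered. Take its shortest prefix that does not lie
in the basements of all members of $F$. Basements contain the empty
word and the unions of their chains, so this prefix has the form $uz$.
For $e\in F$ we have $u\in\Bas(e)$, and Lemma 1 gives
$$
uz\in\Bas(e)\iff z\in e(X\setminus u).
$$
Let $P$ be the set of $e\in F$ for which these conditions fail. It is
non-empty and does not contain $f$. The right-hand condition shows
that $P$ is an ideal of $F$, since joins are unions. The left-hand
condition shows that $F\setminus P$ is a filter.
$\blacksquare$\medskip

{\bf Proof of Theorem 4}. Necessity in 1) and 2) follows from
Propositions 2 and 3. In each of the three cases we now construct a
scheme and apply Proposition 1.

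1) Let $\rho$ satisfy (U), and let $K$ be the set of principal ideals.
The clauses of $\down m$ are the sets $\{\down e:e\in E\}$, where
$\bigwedge E\le m$ and $\rho(e)<\rho(m)$ for all $e\in E$. If
$a\not\le m$, then $a\not\le e$ for some $e\in E$. This gives (S1) and
well-foundedness. Condition (S2) is (U) for $S=\{a,b\}$. Since $\rho$
decreases along every node, there are only finitely many nodes.

2) Let $K$ be the set of all ideals of $L$. The clauses of $I$ are the
sets
$$
E_{a,b}=\{J\in K:\ a\in J\text{ or }b\in J\},\qquad\text{where }
a\wedge b\in I,\ \ a,b\notin I.
$$
Then (S2) holds by definition. We check well-foundedness, which
implies (S1).

Fix $c\in L$. We define a decreasing transfinite sequence of filters
$F_\alpha$ containing $c$. Put $F_0=L$, and take intersections at
limit steps. If $F_\alpha\ne\up c$, then $c$ is not least in
$F_\alpha$. Choose a prime ideal $P_\alpha$ of $F_\alpha$ with
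$c\notin P_\alpha$, and put $F_{\alpha+1}=F_\alpha\setminus P_\alpha$.
The sequence decreases strictly, so it ends with some $F_\delta=\up
c$. For $\alpha<\delta$ let $J_\alpha$ be the set of elements of $L$
lying below some element of $P_\alpha$. This is an ideal with
$J_\alpha\cap F_\alpha=P_\alpha$. Hence the $J_\alpha$ are distinct
members of $K(c)$. Put $\rho_c(J_\alpha)=\alpha$, and
$\rho_c(I)=\delta$ for all other $I\in K(c)$.

Let $I\in K(c)$ and $\alpha=\rho_c(I)$. The set $F_\alpha\setminus I$
is a filter: it equals $F_{\alpha+1}$ if $\alpha<\delta$, and $\up c$
if $\alpha=\delta$. If $E_{a,b}$ is a clause of $I$, then $a\wedge b$
is outside this filter. So one of $a,b$ is outside it too, and
therefore outside $F_\alpha$. This element lies in $P_\beta\subset
J_\beta$ for some $\beta<\alpha$. Thus $J_\beta\in E_{a,b}\cap K(c)$
and $\rho_c(J_\beta)<\rho_c(I)$, as required.

3) Let $K$ be the set of principal ideals. The clauses of $\down m$
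are the sets $\{\down a,\down b\}$ with $a\wedge b\le m$. They are
finite, and (S2) is obvious. If $c\not\le m$, then $c\not\le a$ or
$c\not\le b$, which is (S1). $\blacksquare$\medskip

For finite lattices the condition in 2) has a familiar form. A lattice
is {\em meet-semidistributive} if $a\wedge b=a\wedge c=d$ implies
$a\wedge(b\vee c)=d$.\medskip

{\bf Corollary.} {\em Every lattice $\PF(X)$ is
meet-semidistributive. Every finite meet-semidistributive lattice
embeds into $\PF(X)$ for a countable set $X$.}\medskip

{\bf Proof}. Let $L$ have enough prime ideals. Suppose that $a\wedge
b=a\wedge c=d$ and $e=a\wedge(b\vee c)>d$. Take a prime ideal $P$ of
$\up d$ with $e\notin P$. Then $d\in P$ and $a\notin P$, so $b,c\in
P$. Hence $e\in P$, a contradiction.

Conversely, let $L$ be finite and meet-semidistributive. Any filter
has the form $\up d$. Given $a>d$, take an element $t\le a$ that
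covers $d$. The set $\{x\ge d:x\wedge t=d\}$ is an ideal of $\up d$,
and its complement is the filter $\up t$, which contains $a$. So $L$
has enough prime ideals. The scheme used for 2) is finite, so its set
of nodes is at most countable. $\blacksquare$\medskip

{\bf Example 5.} The three classes differ already on finite lattices.
Consider the lattice of intervals of the chain $1<2<3<4$, including
the empty interval, ordered by reverse inclusion. It is the dual of a
finite convex geometry, and hence meet-semidistributive \cite{AGT}.
Since $\{1\}\wedge\{3\}\le\{2\}$ and $\{2\}\wedge\{4\}\le\{3\}$,
property (U) would require both $\rho(\{3\})<\rho(\{2\})$ and
$\rho(\{2\})<\rho(\{3\})$. So this lattice embeds into $\PF(X)$ for an
infinite $X$ but for no finite $X$. The five-element modular
non-distributive lattice is not meet-semidistributive. It embeds into
some $\PF_\omega(X)$ but into no $\PF(X)$.\medskip

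{\bf Remarks}. 1. For infinite lattices, the condition in 2) cannot be
replaced by meet-semidistributivity. Freese and Nation \cite{FN}
constructed an infinite simple semidistributive lattice. Being simple,
it has no prime ideal, so it embeds into no $\PF(X)$.

2. By a theorem of Day \cite{Day}, every non-trivial lattice identity
fails in some finite upper bounded lattice. Hence it fails in $\PF(X)$
for some finite $X$.

3. Empty choices are not responsible for Theorem 4. Adjoin a new
element $*$ to $X$. Put $f^+(A)=f(A\setminus\{*\})\cup\{*\}$ if $*\in
A$, and $f^+(A)=A$ otherwise. Then $f^+$ is a Plott function with
non-empty values on non-empty menus. A word lies in $\Bas(f^+)$
exactly when its longest prefix avoiding $*$ lies in $\Bas(f)$. So
$f\mapsto f^+$ preserves meets as well as joins, and all the
embeddings can be made into functions with non-empty values.

4. Theorem 4 deals with finite menus and with unrestricted menus. We
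have not determined the sublattices of the lattices $\PF_\kappa(X)$
for a fixed uncountable $\kappa$ and $|X|\ge\kappa$.

\end{document}
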